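\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\G}{\mathsf{G}}
\newcommand{\dee}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1.}}
\allowdisplaybreaks

\begin{document}
\title{Optimal bounds and uniform asymptotics for the heat kernel\\
of a half-space with a diffusive dynamical boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the heat kernel of a half-space of $\R^N$ under a dynamical boundary condition,
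with or without surface diffusion, up to a factor depending only on $N$.
The same explicit function bounds the kernel from above and from below,
at all points, at all times, and for all values of the three coefficients.
We also find its asymptotic profile, with a relative error estimate that covers
short times, long times, and large distances at once.
As applications, we obtain optimal $L^p$--$L^q$ estimates that are uniform in the coefficients,
and we characterize all nonnegative solutions and their existence times.
\end{abstract}

\section{Introduction}
Let $N\ge2$ and $\Omega:=\R^{N-1}\times(0,\infty)$.
This paper concerns the size of the fundamental solution to
\begin{equation}
\tag{HDD}\label{HDD}
\left\{
\begin{array}{ll}
\epsilon\partial_tu-\Delta u=0 & \mbox{in}\quad\Omega\times(0,\infty),\vspace{3pt}\\
\delta\partial_tu-k\Delta'u-\partial_{x_N}u=0\quad & \mbox{on}\quad\partial\Omega\times(0,\infty),\vspace{3pt}\\
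u=\phi & \mbox{in}\quad\Omega\times\{0\},\vspace{3pt}\\
u=\psi & \mbox{on}\quad\partial\Omega\times\{0\},
\end{array}
\right.
\end{equation}
where $\epsilon>0$, $\delta>0$, $k\ge0$, and $\Delta'$ is the Laplacian in the tangential variables.
Heat diffuses at rate $1/\epsilon$ in $\Omega$ and at rate $k/\delta$ along $\partial\Omega$.
The ratio of these rates is
\[
\kappa:=\frac{k\epsilon}{\delta}\in[0,\infty).
\]

The following notation is used throughout.
We put $n:=N-1$ and $D:=\Ob\times\Ob\times(0,\infty)$, and we write $y^*:=(y',-y_N)$ for $y=(y',y_N)$.
Let $\dee\sigma$ be the surface measure of $\partial\Omega$, and define the measure
$\dee\nu:=\dee x+(\delta/\epsilon)\,\dee\sigma$ on $\Ob$.
A pair $(\phi,\psi)$ is regarded as one function on $\Ob$.
We set
\[
\Gamma_d(x,t):=(4\pi t)^{-\frac d2}e^{-\frac{|x|^2}{4t}},\qquad
G_0(x,y,t):=\Gamma_N(x-y,t)-\Gamma_N(x-y^*,t).
\]
The relation $f\asymp g$ means $C^{-1}g\le f\le Cg$; the dependence of $C$ is specified in each case.
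\medskip

Ishige, Katayama, and Kawakami \cite[Theorem~1.1]{IKK26} proved that
the bounded classical solution to problem~\eqref{HDD} with data $f=(\phi,\psi)$ is
$[\G(t)f](x):=\int_{\Ob}G(x,y,t)f(y)\,\dee\nu(y)$, where
\begin{equation}
\label{GH}
\begin{aligned}
G(x,y,t)&:=G_0\Big(x,y,\frac t\epsilon\Big)+\frac1\delta H(x,y,t),\\
H(x,y,t)&:=-2\int_0^t\Gamma_{n}\Big(x'-y',\frac{t-\tau}{\epsilon}+\frac{k\tau}{\delta}\Big)\,
\partial_{x_N}\Gamma_1\Big(x_N+y_N+\frac\tau\delta,\frac{t-\tau}\epsilon\Big)\,\dee\tau .
\end{aligned}
\end{equation}
For fixed $\epsilon,\delta,k>0$, they also showed in \cite[Theorem~1.2]{IKK26} that
\begin{equation}
\label{old}
C^{-1}\underline h\;\Gamma_n\Big(x'-y',\min\{1,\kappa\}\frac t\epsilon\Big)
\le H(x,y,t)\le
C\,\overline h\;\Gamma_n\Big(x'-y',\max\{1,\kappa\}\frac t\epsilon\Big).
\end{equation}
Here $\underline h$ and $\overline h$ are explicit functions of $x_N+y_N$ and $t$.
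Away from the boundary they contain the factors
$\Gamma_1(x_N+y_N,t/(2\epsilon))$ and $\Gamma_1(x_N+y_N,t/\epsilon)$, respectively.
Thus the two sides of \eqref{old} differ by an unbounded exponential factor in the normal direction,
and also in the tangential directions unless $\kappa=1$.
Moreover, $C$ depends on $\epsilon$, $\delta$, and $k$.
For $k=0$, bounds of a different form, again with unequal exponents, were proved in \cite[Theorem~1.2]{IKK25}.

The kernel $G$ is also the transition density of sticky-reflecting Brownian motion with boundary diffusion.
In this setting Casteras, Monsaingeon, and Nenna \cite{CMN} derived a formula equivalent to \eqref{GH}
and proved a short-time large deviation principle.
They found the threshold $\kappa=1$ and the non-Euclidean distance that appears for $\kappa>1$.
Such a principle identifies the leading exponential rate as $t\to0^+$, but not the size of $G$.
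Related variational problems govern Fisher--KPP fronts near a line of fast diffusion (see \cite{CHW,Hu}).
\medskip

Our aim is to close the gap in \eqref{old} for all values of the coefficients simultaneously.
For $(x,y,t)\in D$ we use the dimensionless variables
\begin{equation}
\label{var}
\rho:=\sqrt{\frac{\epsilon}{4t}}\,|x'-y'|,\qquad
a:=\sqrt{\frac{\epsilon}{4t}}\,(x_N+y_N),\qquad
b:=\frac{\sqrt{\epsilon t}}{2\delta},\qquad z:=a+b,
\end{equation}
together with
\[
\gamma:=\kappa-1,\qquad \alpha:=z^2-b^2,\qquad m:=1+z+\alpha+(1-\kappa)_+\rho^2 .
\]
The correct exponent is the minimum $\Phi_*=\Phi(\theta_*)$ of the strictly convex function
\begin{equation}
\label{Phi}
\Phi(\theta):=\frac{\rho^2}{1+\gamma\theta}+\frac{(a+b\theta)^2}{1-\theta},\qquad 0\le\theta<1 .
\end{equation}
One may think of $\theta$ as the fraction of time spent on $\partial\Omega$.
If $\gamma\rho^2\le\alpha$, in particular if $\kappa\le1$, then $\theta_*=0$ and $\Phi_*=\rho^2+a^2$.
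Otherwise $\theta_*$ is the unique root in $(0,1)$ of the quartic equation
$\gamma\rho^2(1-\theta)^2=(1+\gamma\theta)^2(z^2-b^2(1-\theta)^2)$.
We set
\[
\begin{gathered}
s_*:=1-\theta_*,\qquad \ell_*:=1+\gamma\theta_*,\qquad
\beta:=\Phi'(\theta_*)=(\alpha-\gamma\rho^2)_+,\\
B:=\big(z^2+\gamma^2\rho^2s_*^3\ell_*^{-3}\big)^{\frac12},\qquad M:=\beta+B,\qquad
Y:=\begin{cases}\kappa^{-\frac n2}e^{-\rho^2/\kappa}&\mbox{if }z^2\le\kappa\le1,\\ 0&\mbox{otherwise}.\end{cases}
\end{gathered}
\]
Our main result is the following.

\begin{theorem}
\label{T1}
There exists $C>0$, depending only on $N$, such that
\begin{equation}
\label{main}
C^{-1}\epsilon\Big(\frac\epsilon t\Big)^{\frac n2}K\le H(x,y,t)\le C\epsilon\Big(\frac\epsilon t\Big)^{\frac n2}K
\end{equation}
for all $\epsilon>0$, $\delta>0$, $k\ge0$, and $(x,y,t)\in D$, where $K$ is defined as follows.
\begin{enumerate}[label={\rm(\arabic*)}]
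\item If $0\le\kappa\le1$, then
\[
K:=\Big(\frac am+\frac b{m^2}\Big)\Big(1+\frac1{\kappa+\rho^2+z^2}\Big)^{\frac N2}e^{-\rho^2-a^2}+Y .
\]
\item If $\kappa>1$ and $\rho^2\ge S:=1+\gamma/m$, then
\[
K:=\frac{a+b\min\{1,\theta_*+M^{-1}\}}{\ell_*^{n/2}M}\,e^{-\Phi_*}.
\]
\item If $\kappa>1$ and $\rho^2<S$, then, with $Q:=S/(1+\rho^2)$,
\[
K:=\Big[S^{-\frac n2}\Big(\frac amL_{n-2}(Q)+\frac b{m^2}L_{n-4}(Q)\Big)
+\kappa^{-\frac n2}\chi_{\{z\le1\}}\Big]e^{-a^2}.
\]
Here $L_i(Q):=1$ for $i<0$, $L_0(Q):=\log(2+Q)$, and $L_i(Q):=Q^{i/2}$ for $i>0$.
\end{enumerate}
\end{theorem}

Since $G_0$ is explicit and nonnegative, Theorem~\ref{T1} determines $G$ as well, up to a factor depending only on $N$.

\begin{remark}
\label{R1}
{\rm (1)} Fix $\epsilon$, $\delta$, $k$, and $t$. For $x,y\in\partial\Omega$ with $r:=|x-y|$ large, Theorem~{\rm\ref{T1}} gives
\begin{equation}
\label{tails}
G(x,y,t)\asymp
\begin{cases}
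r^{-4}\exp\big(-\frac{\epsilon r^2}{4t}\big)&\mbox{if }\kappa<1,\vspace{2pt}\\
\exp\big(-\frac{\epsilon r^2}{4t}\big)&\mbox{if }\kappa=1,\vspace{2pt}\\
\exp\big(-\frac{\delta r^2}{4kt}-\frac{\sqrt{\kappa-1}}{2k}\,r\big)&\mbox{if }\kappa>1
\end{cases}
\end{equation}
{\rm(}see Remark~{\rm\ref{R3})}. Hence, for $\kappa\ne1$, neither side of \eqref{old} has the true order.
\newline
{\rm (2)} Put $Z:=x_N+y_N+t/\delta$. In the region $\kappa+\rho^2+z^2\le1$, estimate~\eqref{main} reads
\[
\frac1\epsilon H(x,y,t)\asymp\frac{Z}{(|x'-y'|^2+Z^2+kt/\delta)^{N/2}}
+\chi_{\{Z^2\le4kt/\delta\}}\,\Gamma_n\Big(x'-y',\frac{kt}\delta\Big).
\]
This describes the transition between the Poisson behavior for $k=0$ and the Gaussian behavior for $k>0$,
which are contrasted in {\rm\cite[Remark~1.2]{IKK26}}.
\end{remark}

When $\rho+z$ is large, we can also identify the constant. Define
\[
J:=\ell_*^{-\frac n2}e^{-\Phi_*}\int_{-\theta_*/s_*}^\infty(a+b\theta_*+bs_*v)\,e^{-\beta v-B^2v^2}\,\dee v .
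\]
This Gaussian integral is an explicit combination of exponentials and the function $\erfc$.

\begin{theorem}
\label{T2}
Let $\kappa\in[0,\infty)\setminus\{1\}$, and set
$H_\infty:=\epsilon\,(\epsilon/(4\pi t))^{n/2}\,(\pi^{-1/2}J+Y)$.
There exists $C>0$, depending only on $N$ and $\kappa$, such that
\[
\left|\frac{H(x,y,t)}{H_\infty(x,y,t)}-1\right|\le\frac{C}{\rho+z}
\]
for all $(x,y,t)\in D$ with $\rho+z\ge1$.
If $\kappa=1$, then $H=\epsilon\,(\epsilon/(4\pi t))^{n/2}e^{-\rho^2+4bz}\erfc(z+b)$ in $D$.
\end{theorem}

The formula for $\kappa=1$ reduces to the classical one-dimensional formula and is stated for completeness.
Note that $\rho+z\asymp(\epsilon/t)^{1/2}(|x-y^*|+t/\delta)$.
For fixed coefficients, Theorem~\ref{T2} therefore gives $H/H_\infty\to1$ in three regimes:
as $t\to\infty$, uniformly in $x$ and $y$; as $|x-y^*|\to\infty$, uniformly in $t$; and as $t\to0^+$, whenever $x\ne y^*$.
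\medskip

Our first application uses the uniformity of \eqref{main}.
Let $\|\cdot\|_{p\to q}$ be the operator norm from $L^p(\nu)$ to $L^q(\nu)$,
and let $\G_0(t)$ be the operator with kernel $G_0(x,y,t/\epsilon)$.

\begin{corollary}
\label{C1}
\begin{enumerate}[label={\rm(\arabic*)}]
\item For all $\epsilon,\delta,t>0$, $k\ge0$, and $1\le p\le q\le\infty$, with constants depending only on $N$,
\[
\|\G(t)\|_{p\to q}\asymp W(t)^{\frac1p-\frac1q},\qquad
W(t):=\Big(\frac\epsilon t\Big)^{\frac N2}+\frac\epsilon\delta\Big(\frac{kt}\delta+\frac{t^2}{\delta^2}\Big)^{-\frac{N-1}2}.
\]
\item Let $N\ge4$ and $p=(N-1)/2$, and fix $\epsilon,\delta,t>0$. Then
\[
\|\G(t)-\G_0(t)\|_{p\to\infty}\asymp k^{-1}(\log k)^{\frac{N-3}{N-1}}\quad\mbox{as}\quad k\to\infty .
\]
\end{enumerate}
\end{corollary}

Assertion~(1) contains the two decay laws of \cite[Theorem~1.3\,(3)]{IKK26}, which treat $k>0$ and $k=0$ separately.
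Assertion~(2) shows that, at a fixed time, the rate $k^{-1}\log k$ given for this critical exponent in \cite[Theorem~5.4]{IKK26} is not optimal.
\medskip

Our second application uses the sharp exponent. For $y\in\Ob$ set
\[
|y|_\kappa:=
\begin{cases}
\kappa^{-\frac12}\big(|y'|+\sqrt{\kappa-1}\,y_N\big)&\mbox{if $\kappa>1$ and $y_N<\sqrt{\kappa-1}\,|y'|$},\\
|y|&\mbox{otherwise}.
\end{cases}
\]
This is the distance from $0$ to $y$ in the geometry of \cite{CMN}.
By a \emph{solution in $(0,T)$} we mean a function
$u\in C^{2;1}(\Omega\times(0,T))\cap C^{1;1}(\Ob\times(0,T))$, belonging to $C^{2;1}(\Ob\times(0,T))$ if $k>0$,
which satisfies the first two equations of \eqref{HDD} for $0<t<T$.
Nothing is assumed as $|x|\to\infty$ or as $t\to0^+$.

\begin{theorem}
\label{T3}
Let $\epsilon,\delta>0$, $k\ge0$, and $0<T\le\infty$. The formula
\begin{equation}
\label{rep}
u(x,t)=\int_{\Ob}G(x,y,t)\,\dee\mu(y)
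\end{equation}
is a bijection between the nonnegative solutions $u$ in $(0,T)$ and the nonnegative Radon measures $\mu$ on $\Ob$ such that
\begin{equation}
\label{growth}
\int_{\Ob}\exp\Big(-\frac{\epsilon|y|_\kappa^2}{4t}\Big)\,\dee\mu(y)<\infty\quad\mbox{for all }t\in(0,T).
\end{equation}
Moreover, for $\Sigma=\Omega$ and for $\Sigma=\partial\Omega$,
\begin{equation}
\label{trace}
\lim_{t\to0^+}\int_\Sigma u(x,t)\eta(x)\,\dee\nu(x)=\int_\Sigma\eta\,\dee\mu,\qquad\eta\in C_c(\Ob).
\end{equation}
\end{theorem}

In particular, every nonnegative classical solution to problem~\eqref{HDD} equals $\G(t)(\phi,\psi)$.
For such solutions this removes the boundedness hypothesis from \cite[Theorem~1.1\,(5)]{IKK26},
and \eqref{growth} gives the exact existence time.
Theorems of this type go back to Widder \cite{W} and Aronson \cite{A}, whose general scheme we follow;
see \cite{ES} for a representation theorem in local Dirichlet spaces.
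The input needed for the exact condition~\eqref{growth} is Theorem~\ref{T1}.
\medskip

Section~\ref{S2} writes $H$ as a Laplace integral and studies its phase.
Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S3},
Corollary~\ref{C1} in Section~\ref{S4}, and Theorem~\ref{T3} in Section~\ref{S5}.

\section{Preliminaries}\label{S2}
The letters $C$ and $c$ stand for positive constants, which depend only on $N$ unless we say otherwise.
The next proposition is used only in Sections~\ref{S4} and~\ref{S5}.

\begin{proposition}[{\cite[Theorem~1.1]{IKK26}}]
\label{P}
Let $\epsilon,\delta>0$ and $k\ge0$.
The kernel $G$ is positive and symmetric in $(x,y)$, and it satisfies the first two equations of \eqref{HDD} in $(x,t)$.
Furthermore, $\G(t)1=1$ and $\G(t)[G(\cdot,y,\tau)]=G(\cdot,y,t+\tau)$.
If $f=(\phi,\psi)$ with $\phi$ and $\psi$ bounded and continuous, then $\G(t)f\to f$ pointwise on $\Ob$ as $t\to0^+$.
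\end{proposition}

For $\theta\in[0,1)$ we always write
\[
s:=1-\theta,\qquad \ell:=1+\gamma\theta=s+\kappa\theta,\qquad E:=\Phi(\theta)-\Phi_* .
\]
The substitution $\tau=\theta t$ in \eqref{GH} gives
\begin{equation}
\label{I}
H(x,y,t)=\frac{\epsilon}{\sqrt\pi}\Big(\frac{\epsilon}{4\pi t}\Big)^{\frac n2}I,\qquad
I:=\int_0^1\ell^{-\frac n2}s^{-\frac32}(a+b\theta)e^{-\Phi(\theta)}\,\dee\theta .
\end{equation}
We denote by $I_0$ and $I_1$ the parts of $I$ over $(0,1/2)$ and $(1/2,1)$, respectively.
Since $a+b\theta=z-bs$,
\begin{equation}
\label{Psi}
\frac{(a+b\theta)^2}{s}=\frac{z^2}s-2bz+b^2s=a^2+\Psi(\theta),\qquad
\Psi(\theta):=\alpha\theta+\frac{z^2\theta^2}{s}.
\end{equation}
The function $\Psi$ is convex, and the inequality $z^2\theta^2\ge z\theta-1$ yields
\begin{equation}
\label{lin}
\Psi(\theta)+(1-\kappa)_+\rho^2\theta\ge m\theta-2 .
\end{equation}
Treating $\theta\le1/2$ and $\theta>1/2$ separately, we also find
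\begin{equation}
\label{crude}
\frac1\ell\le\frac1s\le2+\frac4{b^2}\,\frac{(a+b\theta)^2}{s}.
\end{equation}
For $s_0>0$ we shall use
\begin{equation}
\label{erfc}
\int_0^{s_0}zs^{-\frac32}e^{-z^2/s}\,\dee s=\sqrt\pi\,\erfc\Big(\frac z{\sqrt{s_0}}\Big)\le\sqrt\pi\,e^{-z^2/s_0}.
\end{equation}

By \eqref{Psi}, $\Phi$ is the sum of $\rho^2/\ell$, $z^2/s$, and an affine function of $\theta$.
Applying the identity $r^{-1}=r_*^{-1}-(r-r_*)r_*^{-2}+(r-r_*)^2r_*^{-2}r^{-1}$ to $r=\ell$ and $r=s$, we obtain the exact expansion
\begin{equation}
\label{Taylor}
E=\beta(\theta-\theta_*)+(\theta-\theta_*)^2\Big(\frac{\gamma^2\rho^2}{\ell_*^2\ell}+\frac{z^2}{s_*^2s}\Big).
\end{equation}
Every term is nonnegative, because $\beta>0$ forces $\theta_*=0$.
The inequality $\Phi'(\theta_*)\ge0$ implies
\begin{equation}
\label{crit}
\gamma\rho^2s_*^2\ell_*^{-2}\le z^2 .
\end{equation}

For $\kappa>1$ we use the classical Cauchy--Schl\"omilch substitution, centered at the minimum point:
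\[
v:=\frac{\theta-\theta_*}{s_*\sqrt s}=\frac1{\sqrt s}-\frac{\sqrt s}{s_*}.
\]
It maps $\theta\in[0,1)$ increasingly onto $[v_0,\infty)$, where $v_0:=-\theta_*/s_*$, and $|\theta-\theta_*|\le s_*|v|$.
We have $\dee v/\dee\theta=(s_*+s)/(2s_*s^{3/2})$ and $4+s_*v^2=(s_*+s)^2/(s_*s)$. Therefore
\begin{equation}
\label{Iv}
I=e^{-\Phi_*}\int_{v_0}^\infty\ell^{-\frac n2}(a+b\theta)e^{-E}(1+j(v))\,\dee v,\qquad
j(v):=\frac{s_*-s}{s_*+s}=\frac{\sqrt{s_*}\,v}{\sqrt{4+s_*v^2}},
\end{equation}
and \eqref{Taylor} becomes
\begin{equation}
\label{Ev}
E=\beta\sqrt s\,v+\Big(z^2+\frac{\gamma^2\rho^2s_*^2}{\ell_*^2}\,\frac s\ell\Big)v^2 .
\end{equation}
The singular weight $s^{-3/2}$ has disappeared, and $j$ is odd with $|j|<1$.

\begin{lemma}
\label{L1}
If $\kappa>1$, then $M|v|\le C(1+E+\ell/\ell_*)$ for all $v\ge v_0$.
\end{lemma}
{\bf Proof.}
Put $g^2:=\gamma^2\rho^2s_*^3/\ell_*^3$ with $g\ge0$, so that $M\le\beta+z+g$.
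Since $z^2v^2\le E$ by \eqref{Ev}, it suffices to show that
\[
\beta|v|\le\sqrt2\,E,\qquad g^2v^2\le2(\ell/\ell_*)E .
\]
If $\theta\le1/2$, then $s\ge1/2\ge s_*/2$, and both inequalities follow from \eqref{Ev}.
Let $\theta>1/2$. Then $\gamma\le2\ell$, and \eqref{crit} gives $g^2\le\gamma z^2/\ell_*\le2z^2\ell/\ell_*$.
This proves the second inequality.
If $\beta>0$, then $v=\theta/\sqrt s\ge1/\sqrt2$ and $\beta\le\alpha\le z^2$.
Hence $\beta v\le\sqrt2z^2v^2\le\sqrt2E$.
$\Box$

\section{Proof of Theorems~\ref{T1} and \ref{T2}}\label{S3}
{\bf Proof of Theorem~\ref{T1}.}
By \eqref{I}, we have to prove that $I\asymp K$.

\step1
Let $\kappa\le1$. We first prove the lower bound. Set
\[
\xi:=(1-\kappa)\rho^2,\qquad R:=\kappa+\rho^2+z^2,\qquad X:=\Big(\frac am+\frac b{m^2}\Big)e^{-\Phi_*}.
\]
Then $\Phi_*=\rho^2+a^2$, $\beta=\alpha+\xi$, $m=1+z+\beta$, and
\begin{equation}
\label{slow}
E=\frac{\xi\theta}{\ell}+\Psi(\theta),\qquad
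\max\{\kappa,s\}\le\ell\le\min\{1,\kappa+s\},\qquad
\frac z{m^2}e^{-\Phi_*}\le X\le z .
\end{equation}
For $\theta\le1/2$ we have $\ell,s\in[1/2,1]$.
Moreover, $E\ge m\theta-2$ by \eqref{lin}, while $E\le2$ for $\theta\le1/(2m)$. Consequently,
\begin{equation}
\label{I0}
I_0\asymp X .
\end{equation}
For $\theta\ge1/2$ we have $a+b\theta\ge z/2$ and $\Phi\le\rho^2/\ell+z^2/s$.
If $z^2\le\kappa$, then $\kappa\le\ell\le2\kappa$ for $s\in(z^2/4,z^2/2)$, and integration over this interval gives $I\ge cY$.
If $R\le1$, then $\ell\asymp R$ and $\Phi\le8$ for $s\in(R/4,R/2)$, so that
$I\ge czR^{-N/2}\ge cXR^{-N/2}$.
Together with \eqref{I0}, these bounds prove $I\ge cK$.

\step2
Still assuming $\kappa\le1$, we bound $I_1$ from above.
Let $z>1$. For $s\le1/2$, \eqref{slow} gives
\[
E\ge\frac\beta2+\frac{z^2}{4s}\ge\frac\beta2+\frac{z^2}4+\frac1{8s}.
\]
Since $\ell\ge s$, it follows that
\begin{equation}
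\label{I1}
I_1\le Cze^{-\Phi_*-\beta/2-z^2/4}\le CX/m\qquad\mbox{if }z>1 .
\end{equation}

Let $z\le1$. Put $s_0:=\min\{\kappa/2,\kappa^2/\xi\}$ if $z^2\le\kappa$ (with $\kappa^2/0=\infty$), and $s_0:=0$ otherwise.
We split $I_1=I_2+I_3$, where $I_2$ corresponds to $0<s<s_0$ and $I_3$ to $s_0<s<1/2$.
For $s<s_0$, by \eqref{Psi},
\begin{equation}
\label{stick}
\Phi=\frac{\rho^2}\kappa+\frac{z^2}s-\frac{\xi s}{\kappa\ell}-2bz+b^2s,\qquad 0\le\frac{\xi s}{\kappa\ell}\le1 .
\end{equation}
Hence \eqref{erfc} and $\ell\ge\kappa$ imply
\begin{equation}
\label{I2}
I_2\le CY .
\end{equation}
For $s_0<s<1/2$ we claim that
\[
\frac\ell s\le1+\frac\kappa s\le3+\frac{2\xi}\ell+\frac{z^2}s\le4(1+E).
\]
The middle inequality is clear if $z^2>\kappa$ or $s>\kappa/2$.
In the remaining case $\kappa^2/\xi<s\le\kappa/2$, so that $\kappa/s\le\xi/\kappa\le2\xi/\ell$.
The last inequality holds because $E\ge\xi/(2\ell)+z^2/(4s)$.
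This bound on $E$ also gives $E\ge\xi/2$ and $E\ge(\xi+z^2)/(4\ell)$.
Thus the integrand of $I_3$ is at most
\[
Cze^{-\Phi_*}\ell^{-\frac{N+2}2}e^{-E/2}\le Cze^{-\Phi_*-\xi/8}(\ell+\xi+z^2)^{-\frac{N+2}2}.
\]
Now $\ell\ge(\kappa+s)/2$, $m\le3+\xi$, and $\kappa+\xi+z^2\ge\frac12\min\{1,R\}$. Integrating in $s$, we obtain
\begin{equation}
\label{I3}
I_3\le Cze^{-\Phi_*-\xi/8}(\kappa+\xi+z^2)^{-\frac N2}\le C\frac Xm\Big(1+\frac1R\Big)^{\frac N2}.
\end{equation}
By \eqref{I0}, \eqref{I1}, \eqref{I2}, and \eqref{I3}, we have $I\le CK$. This settles case~(1).

\step3
Let $\kappa>1$ and $\rho^2\ge S$. We first show that $\rho^2\ge\ell_*/3$.
If $\theta_*\le3/m$, then $\ell_*\le3S\le3\rho^2$.
Otherwise $\Phi'(\theta_*)=0$, and the convexity of $\Psi$ and \eqref{lin} give
\[
\frac{\rho^2}{\ell_*}\ge\theta_*\frac{\gamma\rho^2}{\ell_*^2}=\theta_*\Psi'(\theta_*)\ge\Psi(\theta_*)\ge m\theta_*-2\ge1 .
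\]
It now follows from \eqref{Taylor} that
\begin{equation}
\label{ratio}
E\ge\frac{\rho^2}{\ell_*}\,\frac{(\ell-\ell_*)^2}{\ell\ell_*}\ge\frac13\Big(\frac\ell{\ell_*}+\frac{\ell_*}\ell-2\Big).
\end{equation}
By Lemma~\ref{L1}, $M|v|\le C(1+E)$.
Put $\Theta:=\min\{1,\theta_*+M^{-1}\}$. Then $\theta\le\min\{1,\theta_*+|v|\}\le(1+M|v|)\Theta$.
Therefore \eqref{Iv} and \eqref{ratio} yield
\[
I\le C\ell_*^{-\frac n2}(a+b\Theta)e^{-\Phi_*}\int_{v_0}^\infty(1+E)^{\frac n2+1}e^{-E}\,\dee v
\le CMK\int_\R e^{-cM|v|}\,\dee v\le CK .
\]
Conversely, let $1/(2M)\le v\le1/M$. Then $s\le s_*$, $\ell\ge\ell_*$, and $j\ge0$.
By \eqref{Ev}, $E\le\beta v+B^2v^2\le2$, and so $\ell\le8\ell_*$ by \eqref{ratio}.
Furthermore, $\theta\ge c\Theta$. Indeed, either $\theta\ge1/2$, or $s_*\ge s\ge1/2$ and
$\theta=\theta_*+s_*\sqrt s\,v\ge\theta_*+2^{-3/2}v$.
Restricting \eqref{Iv} to this interval, we get $I\ge cK$. This settles case~(2).

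\step4
Let $\kappa>1$ and $\rho^2<S$. Note that $S\le\kappa$. Set
\[
f(\theta):=(1+\rho^2+\gamma\theta)^{-\frac n2}(a+b\theta),\qquad F:=\int_0^{1/m}f(\theta)\,\dee\theta .
\]
With $h:=(S-1)/(1+\rho^2)$ we have $Q\le1+h\le2Q$, and
\[
\int_0^1r^{i-1}(1+hr)^{-\frac n2}\,\dee r\asymp(1+h)^{-\frac n2}L_{n-2i}(1+h),\qquad i=1,2 .
\]
Substituting $\theta=r/m$ in $F$, we see that
\begin{equation}
\label{KF}
K\asymp\big(F+\kappa^{-\frac n2}\chi_{\{z\le1\}}\big)e^{-a^2}.
\end{equation}

Since $f(\theta)/\theta$ is nonincreasing, we have $f(1/m)\le2mF$, and $f(\theta)\le m\theta f(1/m)$ for $\theta\ge1/m$.
Using $\ell^{-n/2}e^{-\rho^2/\ell}\le C(\ell+\rho^2)^{-n/2}$ and \eqref{lin}, we obtain
\[
I_0\le Ce^{-a^2}\int_0^\infty f(\theta)e^{-m\theta}\,\dee\theta\le CFe^{-a^2}.
\]
For $\theta\ge1/2$ we have $\ell\ge\kappa/2$ and $\Psi\ge z^2/(4s)$.
Hence \eqref{erfc} gives $I_1\le C\kappa^{-n/2}e^{-a^2-z^2/2}$.
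If $z>1$, this is at most $CFe^{-a^2}$, because $m\le3z^2$ and $f(\theta)\ge(2\kappa)^{-n/2}z\theta$ on $(0,1)$.
Thus $I\le CK$.

For the lower bound, choose $\theta_1\in[0,1/(4m)]$ with $1+\gamma\theta_1=\max\{1,\rho^2/4\}$.
This is possible since $\rho^2<S$. For $\theta=\theta_1+r/4$ with $0<r<1/m$ we have
\[
\theta\le\frac1{2m},\qquad\Psi(\theta)\le1,\qquad\frac{\rho^2}4\le\ell\le1+\rho^2+\gamma r,\qquad a+b\theta\ge\frac{a+br}4 .
\]
Integration in $r$ gives $I\ge cFe^{-a^2}$.
Finally, if $z\le1$ and $z^2/4<s<z^2/2$, then
$\kappa/2\le\ell\le\kappa$, $\rho^2/\ell\le2$, $\Psi\le5$, and $a+b\theta\ge z/2$.
Hence $I\ge c\kappa^{-n/2}e^{-a^2}$.
By \eqref{KF}, case~(3) follows, and Theorem~\ref{T1} is proved.
$\Box$

\begin{remark}
\label{R3}
We verify \eqref{tails}, where $a=0$ and $b$, $\kappa$ are fixed.
If $\kappa<1$, then $m\asymp\rho^2$, and if $\kappa=1$, then $m\asymp1$. Case~{\rm(1)} gives the claim for these $\kappa$.
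If $\kappa>1$, then $\beta=0$ and $b\le M\le\sqrt\kappa\,b$ by \eqref{crit}, so that $K\asymp e^{-\Phi_*}$. Moreover,
\[
\Phi=\frac{\rho^2}\kappa+\Big(\frac{\gamma\rho^2s}{\kappa^2}+\frac{b^2}s\Big)+\frac{\gamma^2\rho^2s^2}{\kappa^2\ell}+O(1).
\]
The bracket is minimal at $s=b\kappa/(\sqrt\gamma\,\rho)$, where the next, nonnegative, term is bounded.
Hence $\Phi_*=\rho^2/\kappa+2b\sqrt\gamma\,\rho/\kappa+O(1)$, which is \eqref{tails}.
\end{remark}

The next proof is Laplace's method with the endpoint of integration retained,
as is usual when a stationary point may approach an endpoint (see \cite{Bl}).
Here $\theta_*$ may also approach the singular endpoint $\theta=1$. In that case we use the oddness of $j$.
\medskip

\noindent
{\bf Proof of Theorem~\ref{T2}.}
If $\kappa=1$, the substitution $w=(z+bs)/\sqrt s$ in \eqref{I} gives
\begin{equation}
\label{one}
I=2e^{-\rho^2+4bz}\int_{z+b}^\infty e^{-w^2}\,\dee w ,
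\end{equation}
which is the stated formula.
Let $\kappa\ne1$ and $\lambda:=\rho+z\ge1$. In this proof the constants may depend on $\kappa$.
By \eqref{I}, it suffices to show that
\begin{equation}
\label{goal}
|I-J-\sqrt\pi\,Y|\le C\lambda^{-1}(J+Y).
\end{equation}
Set $E_0(v):=\beta v+B^2v^2$. Then $M|v|-1\le E_0\le(1+M|v|)^2$ for $v\ge-\theta_*/s_*$.

\step1
Let $\kappa>1$, so that $Y=0$ and $\ell,\ell_*\in[1,\kappa]$. Put
\[
\omega:=s_*|v|,\qquad P(v):=a+b\theta_*+bs_*v,\qquad A:=P(1/M).
\]
For $v\ge v_0$, both $a+b\theta$ and $P(v)$ lie between $0$ and $A(1+M|v|)$.
Integrating over $(1/(2M),1/M)$, we find
\begin{equation}
\label{Jlow}
\int_{v_0}^\infty Pe^{-E_0}\,\dee v\ge\frac{cA}M .
\end{equation}
By \eqref{crit}, $s_*\lambda\le Cz\le CM$, and hence
\begin{equation}
\label{err}
\int_\R\omega\,e^{-cM|v|}\,\dee v\le\frac{Cs_*}{M^2}\le\frac C{M\lambda}.
\end{equation}
Since $|\theta-\theta_*|\le\omega$ and $0\le1-\sqrt s\le\theta$, we have
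\[
\big|(\ell_*/\ell)^{\frac n2}-1\big|\le C\omega,\qquad
|a+b\theta-P|=b\omega(1-\sqrt s)\le\omega(a+b\theta).
\]
Recall that $\theta_*=0$ if $\beta>0$. By \eqref{crit} and \eqref{Ev},
\[
|E-E_0|\le\beta v\,\theta+\gamma z^2v^2\Big|\frac s\ell-\frac{s_*}{\ell_*}\Big|\le C\omega E_0 .
\]
Lemma~\ref{L1} gives $\min\{E,E_0\}\ge cM|v|-C$. Combining these estimates, we obtain
\[
\Big|(\ell_*/\ell)^{\frac n2}(a+b\theta)e^{-E}-Pe^{-E_0}\Big|\le CA\,\omega\,e^{-cM|v|}.
\]
In view of \eqref{Iv}, \eqref{Jlow}, and \eqref{err}, estimate~\eqref{goal} follows once we show that
\[
\Big|\int_{v_0}^\infty jPe^{-E_0}\,\dee v\Big|\le CA\int_\R\omega\,e^{-cM|v|}\,\dee v .
\]
If $\theta_*\le1/2$, this holds because $|j|\le|v|/2\le\omega$.
If $\theta_*>1/2$, then $\beta=0$ and $je^{-E_0}$ is odd. The integral on the left then equals
\[
(a+b\theta_*)\int_{|v_0|}^\infty je^{-E_0}\,\dee v+b\int_{v_0}^\infty js_*v\,e^{-E_0}\,\dee v .
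\]
Since $\omega\ge\theta_*>1/2$ for $v\ge|v_0|$, and $b\le2A$, both terms have the required bound.

\step2
Let $\kappa<1$. We use the notation of Steps~1 and~2 in the proof of Theorem~\ref{T1}.
Here $\theta_*=0$ and $B^2=z^2+\gamma^2\rho^2$. Thus $c\lambda\le B\le m$, and $M\asymp m$. It follows that
\[
J=e^{-\Phi_*}\int_0^\infty(a+b\theta)e^{-E_0(\theta)}\,\dee\theta\asymp X .
\]
For $\theta\le1/2$, \eqref{Taylor} gives $0\le E-E_0(\theta)\le2\theta E_0(\theta)$, and $\ell^{-n/2}s^{-3/2}=1+O(\theta)$.
Using $1\le2\theta$ on the rest of the integral defining $J$, we get
\[
|I_0-J|\le Ce^{-\Phi_*}\int_0^\infty\theta(a+b\theta)e^{-cm\theta}\,\dee\theta\le\frac{CX}m\le\frac{CJ}\lambda .
\]
Since $R\ge1/2$, the right-hand sides of \eqref{I1} and \eqref{I3} are also at most $CJ/\lambda$.
This proves \eqref{goal} if $z^2>\kappa$.

It remains to compare $I_2$ with $\sqrt\pi\,Y$ when $z^2\le\kappa$.
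In this case $\lambda\asymp1+\rho$, $m\asymp\lambda^2$, and $s_0\asymp\lambda^{-2}$.
If $z\ge\lambda^{-2}$, then $X\ge c\lambda^{-6}e^{-\rho^2}$ by \eqref{slow}.
As $\kappa<1$, \eqref{I2} gives $I_2+Y\le Ce^{-\rho^2/\kappa}\le CX/\lambda$.
If $z<\lambda^{-2}$, then by \eqref{stick} the integrand of $I_2$ equals
\[
Yzs^{-\frac32}e^{-z^2/s}\big(1+O(\lambda^2s+z^2)\big).
\]
Hence, by \eqref{erfc},
\[
I_2=Y\Big(\sqrt\pi\,\erfc\Big(\frac z{\sqrt{s_0}}\Big)+O\big(\lambda^2z\sqrt{s_0}+z^2\big)\Big)
=Y\big(\sqrt\pi+O(\lambda^{-1})\big).
\]
In both cases \eqref{goal} holds, and Theorem~\ref{T2} is proved.
$\Box$

\section{Decay estimates and the limit $k\to\infty$}\label{S4}
{\bf Proof of Corollary~\ref{C1}.}
We begin with assertion~(1). By \eqref{var} and \eqref{I},
\[
\frac1\delta H\asymp\Big(\frac\epsilon t\Big)^{\frac N2}bI,\qquad
W(t)\asymp\Big(\frac\epsilon t\Big)^{\frac N2}\big(1+b(\kappa+b^2)^{-\frac n2}\big),
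\]
while $\sup_{x,y}G_0(x,y,t/\epsilon)=(\epsilon/(4\pi t))^{N/2}$. We claim that
\begin{equation}
\label{sup}
\sup_{x,y\in\Ob}G(x,y,t)\asymp W(t).
\end{equation}
If $\kappa\ge1$, then $\ell\ge1$, so $I$ does not exceed its value for $\kappa=1$ and $\rho=0$.
By \eqref{one}, $bI\le1$.
If $\kappa\le1$, then $bX\le2$, and $XR^{-N/2}+Y\le C(\kappa+b^2)^{-n/2}$ because $X\le z\le R^{1/2}$.
Thus Theorem~\ref{T1} gives the upper bound in \eqref{sup}.
For the lower bound we may assume that $\kappa+b^2\le1$, since otherwise $b(\kappa+b^2)^{-n/2}\le1$.
Taking $x=y\in\partial\Omega$, we get
\[
K\ge cb(\kappa+b^2)^{-\frac N2}+Y\ge c(\kappa+b^2)^{-\frac n2}.
\]
This proves \eqref{sup}.

By Proposition~\ref{P}, $\G(t)$ is a contraction on every $L^p(\nu)$.
Interpolation with \eqref{sup} gives $\|\G(t)\|_{p\to q}\le CW(t)^{1/p-1/q}$.
Moreover, $\|G(\cdot,y,t)\|_{L^r(\nu)}\le CW(t)^{1-1/r}$ for $r\in[1,\infty]$.
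Hence, by H\"older's inequality,
\[
G(x,y,3t)=\int_{\Ob}G(x,\cdot,t)\,\G(t)[G(\cdot,y,t)]\,\dee\nu
\le CW(t)^{1-\frac1p+\frac1q}\|\G(t)\|_{p\to q}.
\]
Taking the supremum and using $W(3t)\asymp W(t)$, we obtain assertion~(1).

We turn to assertion~(2), where the constants may depend on $\epsilon$, $\delta$, and $t$.
Here $n\ge3$, $p':=p/(p-1)=n/(n-2)$, and the norm in question is
$\delta^{-1}\sup_x\|H(x,\cdot,t)\|_{L^{p'}(\nu)}$.
Let $k$ be large. For $1\le a\le2$ we have $m\asymp1$ and $S\asymp k$, so case~(3) of Theorem~\ref{T1} gives
\[
I\ge ck^{-1}(1+\rho)^{2-n}\qquad\mbox{if }1\le a\le2,\ \rho^2\le ck .
\]
On the other hand, \eqref{crude} shows that $s^{-3/2}(a+b\theta)e^{-(a+b\theta)^2/(2s)}\le C$.
Hence, for all $a$ and $\rho$,
\[
I\le Ce^{-\frac{a^2}2-\frac{\rho^2}{2\kappa}}\int_0^1(\ell+\rho^2)^{-\frac n2}\,\dee\theta
\le Ck^{-1}(1+\rho)^{2-n}e^{-\frac{a^2}2-\frac{\rho^2}{2\kappa}} .
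\]
Since $(n-2)p'=n$, integration in $y$ (with $x=0$ for the lower bound) shows that the norm is comparable to
$k^{-1}(\log k)^{1/p'}$. This is assertion~(2).
$\Box$

\section{Nonnegative solutions}\label{S5}
In this section $\epsilon$, $\delta$, and $k$ are fixed, and the constants may depend on them.
We prepare two lemmas for the proof of Theorem~\ref{T3}.

\begin{lemma}
\label{L2}
Let $(x,t)$ range over a compact subset of $\Ob\times(0,\infty)$.
Let $\partial$ be any derivative in $(x,t)$, of order zero or higher, and let $0<r<1$.
Then there exists $C>0$ such that
\[
\Big|\log G(x,y,t)+\frac{\epsilon|y|_\kappa^2}{4t}\Big|\le C(1+|y|),\qquad
|\partial G(x,y,t)|\le C\exp\Big(-r\frac{\epsilon|y|_\kappa^2}{4t}\Big),\qquad y\in\Ob .
\]
\end{lemma}
{\bf Proof.}
We have
\[
\inf_{0\le\theta<1}\Big(\frac{|y'|^2}{\ell}+\frac{y_N^2}{s}\Big)=|y|_\kappa^2 .
\]
Indeed, the infimum is attained at $\theta=0$ if $\gamma|y'|^2\le y_N^2$.
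Otherwise it is given by the Cauchy--Schwarz inequality and the relation $\ell+\gamma s=\kappa$.
Since $a\le a+b\theta\le z$, it follows that
\[
\frac\epsilon{4t}|x-y^*|_\kappa^2\le\Phi_*\le\frac\epsilon{4t}\Big|x-y^*+\frac t\delta e_N\Big|_\kappa^2,
\qquad e_N:=(0,\dots,0,1).
\]
The function $|\cdot|_\kappa$ is Lipschitz, and $c|y|\le|y|_\kappa=|-y^*|_\kappa\le|y|$.
Thus $\Phi_*=\epsilon|y|_\kappa^2/(4t)+O(1+|y|)$.

In the present range $b\asymp1$, and $m$ and $M$ lie between $c$ and $C(1+|y|)^2$.
In case~(1) of Theorem~\ref{T1} we have $Y\le Ce^{-\Phi_*}$, and in case~(3) we have $a^2\le\Phi_*\le a^2+\kappa$.
Hence $|\log H+\Phi_*|\le C\log(2+|y|)$ in all cases.
Since $0\le G_0(x,y,t/\epsilon)\le Ce^{-\epsilon|x-y|^2/(4t)}$, the first estimate follows.

Any $(x,t)$-derivative of the integrand in \eqref{I} is at most $C((1+|y|)/s)^Ce^{-\Phi}$ in absolute value.
By \eqref{crude}, this is at most $C(1+|y|)^Ce^{-r'\Phi_*}$ for any fixed $r'\in(r,1)$.
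This gives the second estimate for $H$. For $G_0$ it is immediate.
$\Box$
\medskip

We define supersolutions like solutions, with ``$=0$'' replaced by ``$\ge0$'' in both equations.
Put $d:=\max\{1/\epsilon,k/\delta\}$. For $A>0$, direct differentiation shows that
\[
w_A(x,t):=\exp\Big(-\frac{A|x|^2}{1+4dAt}\Big)
\]
is a supersolution for $t>-t_A$, where $t_A:=1/(4dA)$.
It satisfies $\partial_{x_N}w_A=0$ on $\partial\Omega$, and $w_A\le e^{-A|x|^2/2}$ for $0\le t\le t_A$.

\begin{lemma}
\label{L3}
Let $w$ be a nonnegative supersolution in an open time interval containing $[t_0,t_1]$, where $t_0<t_1$.
Then $\G(t_1-t_0)w(t_0)\le w(t_1)$ on $\Ob$.
\end{lemma}
{\bf Proof.}
Let $f\in C_c(\Ob)$ satisfy $0\le f\le w(t_0)$, and set $U(t):=\G(t-t_0)f$.
By Proposition~\ref{P} and Lemma~\ref{L2}, $U$ is a bounded solution for $t>t_0$.
It follows from \eqref{I}, \eqref{crude}, and $\Phi\ge c|x-y|^2/t$ that
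$G(x,y,t)\le Ct^{-C}e^{-c|x-y|^2/t}$ for $t\le1$.
Since $\G(t)1=1$ and $f$ is uniformly continuous, $U(t)\to f$ uniformly as $t\to t_0^+$.

For $h>0$, the function
\[
V:=w-U+h\big(|x|^2+3Nd(t-t_0)\big)
\]
is a strict supersolution in $(t_0,t_1]$.
It is nonnegative at $t=t_0$ and tends to infinity as $|x|\to\infty$.
If $V$ took a negative value, it would attain its minimum at some time in $(t_0,t_1]$.
At an interior minimum point we would have $\epsilon\partial_tV-\Delta V\le0$.
At a boundary minimum point we would have $\delta\partial_tV-k\Delta'V-\partial_{x_N}V\le0$.
Both are impossible, so $V\ge0$.
We conclude by letting $h\to0^+$ and then $f\uparrow w(t_0)$.
$\Box$
\medskip

\noindent
{\bf Proof of Theorem~\ref{T3}.}
\step1
Let $\mu$ satisfy \eqref{growth}, and denote the right-hand side of \eqref{rep} by $u_\mu$.
By Lemma~\ref{L2} we may differentiate under the integral sign, so $u_\mu$ is a solution in $(0,T)$.
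Choose $A>0$ with $e^{-A|y|^2/2}\in L^1(\mu)$.
For $\eta$ and $\Sigma$ as in \eqref{trace}, the symmetry of $G$ gives
\[
\int_\Sigma u_\mu(t)\,\eta\,\dee\nu=\int_{\Ob}\G(t)(\eta\chi_\Sigma)\,\dee\mu .
\]
By Proposition~\ref{P}, $\G(t)(\eta\chi_\Sigma)\to\eta\chi_\Sigma$ pointwise as $t\to0^+$.
By Lemma~\ref{L3}, $|\G(t)(\eta\chi_\Sigma)|\le Cw_A(t)\le Ce^{-A|y|^2/2}$ for $t\le t_A$.
Dominated convergence yields \eqref{trace}. In particular, the map $\mu\mapsto u_\mu$ is injective.

\step2
Let $u$ be a nonnegative solution in $(0,T)$. By Lemma~\ref{L3},
\begin{equation}
\label{min}
\int_{\Ob}G(x,y,t-\tau)u(y,\tau)\,\dee\nu(y)\le u(x,t),\qquad0<\tau<t<T .
\end{equation}
Let $t_1\in(0,T)$. Take $x=0$ and fix $t\in(t_1,T)$. By Lemma~\ref{L2}, there is $A>0$ such that
\begin{equation}
\label{apriori}
\sup_{0<\tau\le t_1}\int_{\Ob}e^{-A|y|^2/4}u(y,\tau)\,\dee\nu(y)<\infty .
\end{equation}
Hence $u(\tau_i)\,\dee\nu$ converges vaguely on $\Ob$ to a Radon measure $\mu$ along some sequence $\tau_i\to0^+$.
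We fix this sequence. Passing to the limit in \eqref{min}, we obtain $u_\mu\le u$.
In particular, $u_\mu(0,t)<\infty$ for every $t<T$, and Lemma~\ref{L2} implies \eqref{growth}.
By Step~1, $V:=u-u_\mu$ is a solution with $0\le V\le u$, and $V(\tau_i)\,\dee\nu\to0$ vaguely.

\step3
It remains to show that $V=0$. Let $t_1$ and $A$ be as in \eqref{apriori}.
If $\varphi$ is smooth and compactly supported in space, and $\partial_{x_N}\varphi=0$ on $\partial\Omega$,
then Green's formula gives
\[
\epsilon\frac{\dee}{\dee t}\int_{\Ob}V\varphi\,\dee\nu
=\int_\Omega V(\epsilon\partial_t\varphi+\Delta\varphi)\,\dee x
+\int_{\partial\Omega}V(\delta\partial_t\varphi+k\Delta'\varphi)\,\dee\sigma .
\]
Let $0<\tau<t_2\le t_1$ with $t_2-\tau\le t_A$.
We integrate this identity over $(\tau,t_2)$ with $\varphi(x,t)=\zeta(|x|/r)\,w_A(x,t_2-t)$.
Here $r\ge1$, and $\zeta$ is a smooth cutoff function with $0\le\zeta\le1$ and $\zeta=1$ near $0$.
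The terms without derivatives of $\zeta$ have a nonpositive sum, because $w_A$ is a supersolution.
The other terms are $O(r^{-1})$ by \eqref{apriori}. Letting $r\to\infty$, we obtain
\begin{equation}
\label{dual}
\int_{\Ob}e^{-A|x|^2}V(x,t_2)\,\dee\nu\le\int_{\Ob}e^{-A|x|^2/2}V(x,\tau)\,\dee\nu .
\end{equation}
For $\tau=\tau_i$, the right-hand side tends to $0$ by vague convergence and \eqref{apriori}.
Thus $V(t_2)=0$ for $t_2\le\min\{t_A,t_1\}$.
Finitely many further applications of \eqref{dual} give $V=0$ on $(0,t_1]$.
Since $t_1<T$ is arbitrary, $u=u_\mu$, and Theorem~\ref{T3} is proved.
$\Box$

\end{document}
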